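\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}

\title[HFB ground states with Yukawa potential]{A short proof of the existence of Hartree--Fock--Bogoliubov ground states with attractive Yukawa potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen, Guo, Nam and Ou Yang: below the critical mass, the pseudo-relativistic Hartree--Fock--Bogoliubov energy with a weakly screened attractive Yukawa potential satisfies the strict binding inequality, and its minimizing sequences are compact up to translations. The binding inequality is obtained first, in a quantitative form, from two trial states. Neither the mean-field equation nor a decay estimate is used. The proof includes the Newtonian case of Lenzmann and Lewin, and exponential decay of the minimizers follows afterwards.
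\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

A star made of relativistic fermions can withstand its own gravity only up to a critical mass. This was discovered by Chandrasekhar \cite{Cha} and derived from many-body quantum mechanics by Lieb and Yau \cite{LY}. In Hartree--Fock--Bogoliubov (HFB) theory, Lenzmann and Lewin \cite{LL} showed that ground states exist for every subcritical mass; the critical case is the subject of \cite{CGNO25}. Chen, Guo, Nam and Ou Yang \cite{CGNO} then extended the existence theorem to the Yukawa attraction
\[
-W_\theta(x)=-\frac{e^{-\theta|x|}}{|x|},\qquad x\in\R^3,
\]
with small $\theta>0$. The aim of this paper is to give a simpler proof of their theorem, which treats $\theta=0$ and $\theta>0$ together.

\subsection{Hartree--Fock--Bogoliubov theory}
We use the setting of \cite{BLS,LL,CGNO}. Fix the number $q\ge1$ of spin states, and put $K=\sqrt{-\Delta+m^2}$ and $T=K-m$. The trace, Hilbert--Schmidt and operator norms on $L^2(\R^3;\C^q)$ are written $\|\cdot\|_{\fS_1}$, $\|\cdot\|_{\fS_2}$ and $\|\cdot\|$. Let $\cX$ be the space of pairs $\omega=(\gamma,\alpha)$ with $\gamma^*=\gamma$, $\alpha^T=-\alpha$ and
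\[
\|\omega\|_{\cX}=\|(1-\Delta)^{1/4}\gamma(1-\Delta)^{1/4}\|_{\fS_1}+\|(1-\Delta)^{1/4}\alpha\|_{\fS_2}<\infty .
\]
We call $\omega\in\cX$ a \emph{state of mass} $\mu$, and write $\omega\in\cK_\mu$, if
\[
0\le\Gamma_\omega:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1
\qquad\text{and}\qquad\Tr\gamma=\mu .
\]
Let $\rho_\gamma$ be the density of $\gamma$, and set
\[
D_\theta(\rho,\rho')=\iint W_\theta(x-y)\rho(x)\rho'(y)\,dxdy,\qquad
\Ex_\theta(a)=\iint W_\theta(x-y)|a(x,y)|^2\,dxdy .
\]
The HFB energy with coupling constant $\kappa$ and its infimum are
\[
\cE_\theta(\omega)=\Tr(T\gamma)-\frac\kappa2\Big(D_\theta(\rho_\gamma,\rho_\gamma)-\Ex_\theta(\gamma)+\Ex_\theta(\alpha)\Big),
\qquad I_\theta(\mu)=\inf_{\omega\in\cK_\mu}\cE_\theta(\omega).
\]

The critical mass is defined by the following proposition. It is the only result on the HFB functional that we quote.

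\begin{prop}[{Chandrasekhar limit \cite[Proposition 2.1]{LL}}]\label{prop:crit}
For $0<\kappa<4/\pi$ there is a number $\lambda^{\rm HFB}(\kappa)>0$, independent of $m\ge0$ and continuous in $\kappa$, such that $I_0(\mu)>-\infty$ if and only if $\mu\le\lambda^{\rm HFB}(\kappa)$.
\end{prop}

Since $0\le W_0-W_\theta\le\theta$, the difference $\cE_\theta-\cE_0$ is bounded on $\cK_\mu$. The critical mass is therefore the same for all $\theta\ge0$. Our main result is \cite[Theorem 1.2]{CGNO}, with a quantitative binding inequality.

\begin{thm}[Existence in HFB theory]\label{thm:main}
Let $m>0$, $0<\kappa<4/\pi$ and $0<\lambda<\lambda^{\rm HFB}(\kappa)$. There are $\theta_c>0$ and $c_*>0$, depending only on $m,\kappa,\lambda,q$, such that for every $\theta\in[0,\theta_c]$,
\begin{equation}\label{eq:binding}
I_\theta(\lambda)\le I_\theta(s)+I_\theta(\lambda-s)-c_*\,s(\lambda-s),\qquad 0\le s\le\lambda .
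\end{equation}
For these $\theta$, every minimizing sequence for $I_\theta(\lambda)$ is relatively compact in $\cX$ up to translations. In particular, $I_\theta(\lambda)$ has a minimizer.
\end{thm}

The proofs in \cite{LL} (for $\theta=0$) and \cite{CGNO} go by contradiction. An operator version of concentration-compactness \cite{Lions} extracts two minimizers of smaller mass from a non-compact sequence. One derives their mean-field equation, bounds its Lagrange multiplier, and deduces that they decay fast enough for their mutual attraction to exceed the cost of truncating them. For $\theta>0$ this requires exponential decay, which is the main technical part of \cite{CGNO}.

We prove \eqref{eq:binding} directly, before any minimizer is known to exist. If both masses $s$ and $\lambda-s$ are bounded away from zero, we cut two almost minimizers at radius $R$ and place their inner parts side by side. The outer parts are kept and sent to infinity, so they need not be small. The cost of the cuts is \emph{integrable} in $R$, for any states of bounded energy. The gain is of order $1/R$ for $R\lesssim1/\theta$, and $1/R$ is \emph{not integrable}. Hence some radius gives a net gain. If $s$ is small, the cost must instead be proportional to $s$. In that case we add the mass $s$ as a cloud of Cooper pairs of size $L$. Relative to the energy of free pairs, this costs $sL^{-3/2}$ and gains $sL^{-1}$. The same trial state rules out vanishing.

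Averaging over the position of a cut is an idea of Frank, Killip and Nam \cite{FKN}, developed with smooth cutoffs by Frank, Nam and Van Den Bosch \cite{FNV}. They used it to prove \emph{non}existence for repulsive interactions. The two-body threshold, the dilute pair function and the Bogoliubov rotation in Section~\ref{sec:pairs} are adapted from \cite{LL}, where the rotation is infinitesimal and is applied to a minimizer. Here it is finite and acts on an arbitrary state. We also follow \cite{LL} in treating the kinetic and pairing energies together when passing to the limit.

Decay plays no role in the proof of Theorem~\ref{thm:main}, but it is a consequence of \eqref{eq:binding}.

\begin{thm}[Decay of HFB minimizers]\label{thm:decay}
In the setting of Theorem~\ref{thm:main} there is $b_0>0$, independent of $\theta\in[0,\theta_c]$, such that every minimizer $(\gamma,\alpha)$ for $I_\theta(\lambda)$ satisfies
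\[
\Tr\big(Ke^{b|x|}\gamma e^{b|x|}\big)<\infty\qquad\text{for all }0<b<b_0 .
\]
\end{thm}

After decreasing $\theta_c$ so that $3\theta_c<b_0$, this and $\alpha\alpha^*\le\gamma$ give \cite[Theorem 1.3]{CGNO}. For $\theta=0$ it improves the polynomial decay in \cite[Theorem 2]{LL}. The separate Hartree--Fock results of \cite{CGNO} are not considered here.

\bigskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} contains basic bounds and the lemmas on gluing and cutting. The second trial state is constructed in Section~\ref{sec:pairs}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence}. Section~\ref{sec:decay} derives Theorem~\ref{thm:decay}.

\section{Preliminary results on HFB theory}\label{sec:prelim}

From now on $m,\kappa,\lambda$ are as in Theorem~\ref{thm:main}, all states have mass at most $\lambda$, and we write $\cE=\cE_\theta$ and $I=I_\theta$. Positive constants $c,C,\dots$ depend only on $m,\kappa,\lambda,q$, and never on $\theta$. As $m>0$, we may replace $(1-\Delta)^{1/4}$ by $K^{1/2}$ in the norm of $\cX$.

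\subsection{Basic bounds}
The Hardy--Kato inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$ (see \cite{Herbst}) gives
\begin{equation}\label{eq:HK}
\Ex_\theta(a)\le\tfrac\pi2\|K^{1/2}a\|_{\fS_2}^2 .
\end{equation}
For self-adjoint $\gamma$, diagonalizing $K^{1/2}\gamma K^{1/2}$ and using $H^{1/2}\subset L^2\cap L^3$ shows that $\|\rho_\gamma\|_{L^p}\le C\|K^{1/2}\gamma K^{1/2}\|_{\fS_1}$ for $1\le p\le3/2$. Hence, by $\widehat{W}_\theta\ge0$ and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{eq:D}
0\le D_\theta(\rho_\gamma,\rho_\gamma)\le C\|K^{1/2}\gamma K^{1/2}\|_{\fS_1}^2 .
\end{equation}
Thus $\cE$ is the sum of a bounded linear form and a bounded quadratic form on $\cX$. In particular, it is Lipschitz on bounded sets, uniformly in $\theta$. For $\gamma\ge0$, Young's inequality with all three exponents equal to $3/2$ gives
\begin{equation}\label{eq:short}
\iint_{|x-y|<\ell}\frac{\rho_\gamma(x)\rho_\gamma(y)}{|x-y|}\,dxdy\le C\ell\,\big(\Tr K\gamma\big)^2 .
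\end{equation}

A state satisfies $\alpha\alpha^*\le\gamma$, because $\Gamma_\omega^2\le\Gamma_\omega$. It also satisfies $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$, by the Cauchy--Schwarz inequality. Its interaction energy equals $-\frac\kappa2\iint W_\theta(x-y)P_\omega$, with the symmetric pair density
\[
P_\omega(x,y)=\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2\ge0 .
\]
A real bounded Lipschitz function $\zeta$ is a bounded multiplier on $H^{1/2}$, with norm at most $C\|\zeta\|_{W^{1,\infty}}$. The Hardy--Kato inequality in the variable $x$ yields
\begin{equation}\label{eq:P}
\iint\zeta(x)^2\Big(1+\frac1{|x-y|}\Big)P_\omega(x,y)\,dxdy\le C\Tr(K\zeta\gamma\zeta).
\end{equation}

\begin{lemma}\label{lem:basic}
The function $I$ is non-increasing on $[0,\lambda]$, so $I\le I(0)=0$. Every state satisfies
\begin{equation}\label{eq:coercive}
\cE(\omega)\ge c\Tr(K\gamma)-m\Tr\gamma .
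\end{equation}
In particular, $\|\omega\|_\cX\le C$ whenever $\cE(\omega)\le1$.
\end{lemma}

\begin{proof}
Let $\omega\in\cK_\mu$, $\mu<\mu'\le\lambda$ and $0<t<1$. Take a finite-rank operator $0\le\gamma'\le1$ with smooth compactly supported kernel and $(1-t)\mu+t\Tr\gamma'=\mu'$. Dilate it until $\Tr(T\gamma')\le1$. By convexity, $\omega'=(1-t)\omega+t(\gamma',0)$ lies in $\cK_{\mu'}$. The pointwise bounds on the kernels of $\gamma$ and $\gamma'$ give $P_{\omega'}\ge P_{(1-t)\omega}$. Hence $I(\mu')\le\cE((1-t)\omega)+t$, and $t\to0$ proves the monotonicity.

By Proposition~\ref{prop:crit}, $\lambda\le\lambda^{\rm HFB}(\kappa')$ for some $\kappa'\in(\kappa,4/\pi)$. The energy with coupling $\kappa'$ and $m=\theta=0$ is then bounded below on $\cK_\mu$ for $\mu\le\lambda$. It is homogeneous under dilations, so it is non-negative. Thus $\frac{\kappa'}2\iint W_\theta(x-y)P_\omega\le\Tr(K\gamma)$, which is \eqref{eq:coercive} with $c=1-\kappa/\kappa'$.
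\end{proof}

\subsection{Gluing and cutting}
Fix a smooth non-decreasing function $\phi$ with $\phi=0$ on $(-\infty,0]$ and $\phi=\pi/2$ on $[1,\infty)$. Set
\[
\chi_R(x)=\cos\phi(|x|-R),\qquad\eta_R(x)=\sin\phi(|x|-R).
\]
The transition layer has width one for every $R$. We write $\zeta\omega\zeta=(\zeta\gamma\zeta,\zeta\alpha\zeta)$. If $\omega_1,\omega_2$ are states and $\zeta_1,\zeta_2$ are real Lipschitz functions with $\zeta_1^2+\zeta_2^2\le1$, then $\omega=\zeta_1\omega_1\zeta_1+\zeta_2\omega_2\zeta_2$ satisfies $0\le\Gamma_\omega\le1$, because
\[
\Gamma_\omega=\zeta_1\Gamma_{\omega_1}\zeta_1+\zeta_2\Gamma_{\omega_2}\zeta_2+\operatorname{diag}(0,\,1-\zeta_1^2-\zeta_2^2).
\]

\begin{lemma}[Gluing]\label{lem:glue}
Let $\omega_i\in\cK_{\mu_i}$ with $\mu_1+\mu_2\le\lambda$, let $R>0$, and put $n_i=\int\chi_R^2\rho_{\gamma_i}$. Then
\begin{equation}\label{eq:glue}
I(n_1+n_2)\le\cE(\chi_R\omega_1\chi_R)+\cE(\chi_R\omega_2\chi_R)-\kappa n_1n_2\,\frac{e^{-4\theta(R+1)}}{4(R+1)} .
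\end{equation}
Moreover, $I(\mu_1+\mu_2)\le I(\mu_1)+I(\mu_2)$.
\end{lemma}

\begin{proof}
Translate $\chi_R\omega_2\chi_R$ by a vector of length $2(R+1)$ and add it to $\chi_R\omega_1\chi_R$. The two pieces live in disjoint balls. Their sum is therefore a state, and the only cross term in its energy is the direct one. Points of the two balls are at most $4(R+1)$ apart, which gives \eqref{eq:glue}. As $R\to\infty$ we have $\chi_R\to1$ strongly on $H^{1/2}$, so $\chi_R\omega_i\chi_R\to\omega_i$ in $\cX$. Since $I(\mu_1+\mu_2)\le I(n_1+n_2)$, subadditivity follows.
\end{proof}

The next lemma takes the place of the decay estimates in \cite{LL,CGNO}.

\begin{lemma}[Cutting]\label{lem:cut}
For a state $\omega$, let $\delta_\omega(R)=\cE(\chi_R\omega\chi_R)+\cE(\eta_R\omega\eta_R)-\cE(\omega)$. Then
\[
\int_0^\infty|\delta_\omega(R)|\,dR\le C\Tr(K\gamma).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 7.12]{LiebLoss},
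\[
\langle v,Tv\rangle=\iint j(x-y)|v(x)-v(y)|^2\,dxdy,\qquad j(z)=\frac{m^2\,\mathsf K_2(m|z|)}{4\pi^2|z|^2},
\]
where $\mathsf K_2$ is the modified Bessel function. In particular, $0\le j(z)\le C|z|^{-4}e^{-m|z|/2}$. With $d_R=\phi(|x|-R)-\phi(|y|-R)$, expanding the squares gives
\[
\langle\chi_Rv,T\chi_Rv\rangle+\langle\eta_Rv,T\eta_Rv\rangle-\langle v,Tv\rangle
=\iint j(x-y)\,2(1-\cos d_R)\operatorname{Re}\big(\overline{v(x)}\cdot v(y)\big)\,dxdy .
\]
We sum this over the spectral decomposition of $\gamma$ and use $2(1-\cos d_R)\le d_R^2$. For the interaction we use
\[
1-\chi_R^2(x)\chi_R^2(y)-\eta_R^2(x)\eta_R^2(y)=\eta_R^2(x)\chi_R^2(y)+\chi_R^2(x)\eta_R^2(y).
\]
By symmetry in $x$ and $y$, we obtain
\begin{equation}\label{eq:cut}
|\delta_\omega(R)|\le\iint j(x-y)\,d_R^2\,\rho_\gamma(x)\,dxdy+\kappa\iint\frac{\eta_R^2(x)\chi_R^2(y)}{|x-y|}P_\omega(x,y)\,dxdy .
\end{equation}
Now integrate in $R$, using
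\begin{equation}\label{eq:Rint}
\int_\R d_R^2\,dR\le\|\phi'\|_{L^2}^2|x-y|^2,\qquad\int_\R\eta_R^2(x)\chi_R^2(y)\,dR\le1+|x-y| .
\end{equation}
The second bound holds because its integrand vanishes unless $|y|-1<R<|x|$. The lemma follows from $\int|z|^2j(z)\,dz<\infty$ and from \eqref{eq:P} with $\zeta=1$.
\end{proof}

\section{Adding a dilute cloud of pairs}\label{sec:pairs}

\subsection{The two-body problem}
For $a=-a^T$ with $K^{1/2}a\in\fS_2$, define the Newtonian pair energy
\[
\cP(a)=\Tr(Taa^*)-\frac\kappa2\Ex_0(a).
\]

\begin{lemma}\label{lem:pair}
There is a number $E<0$ with the following properties.
\begin{enumerate}
\item[$(i)$] Every state satisfies $\cE(\omega)\ge E\Tr\gamma-\frac\kappa2D_0(\rho_\gamma,\rho_\gamma)$.
\item[$(ii)$] For every large $L$ there is $a_L=-a_L^T$ with $\|a_L\|_{\fS_2}=1$, $\|K^{1/2}a_L\|_{\fS_2}\le C$ and
\[
\cP(a_L)\le E+CL^{-2},\qquad\int_{B_L}\rho_{a_La_L^*}\ge c,\qquad\|K^{1/2}a_L\|\le CL^{-3/2}.
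\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa/2<2/\pi$, the operator $h=T-\frac\kappa{2|\xi|}$, with form domain $H^{1/2}$, is bounded below and has essential spectrum $[0,\infty)$ \cite{Herbst}. Let $E$ be the bottom of its spectrum on the reducing subspace
\[
\fH=\{f\in L^2(\R^3;\C^{q\times q}):\ f(-\xi)=-f(\xi)^T\}.
\]
Dilating a smooth function and using $T\le-\Delta/(2m)$ shows that $E<0$. Hence there is a normalized $f\in\fH$ with $hf=Ef$.

We use the coordinates $X=(x+y)/2$ and $\xi=x-y$, with dual momenta $p$ and $k$. By antisymmetry, $\Tr(Taa^*)$ is the expectation of $\frac12(T_x+T_y)$ in the kernel $a(x,y)$. The Hessian of the symbol of $T$ lies between $0$ and $1/m$, so
\begin{equation}\label{eq:convex}
T(k)\le\tfrac12\big(T(k+p/2)+T(k-p/2)\big)\le T(k)+\frac{|p|^2}{8m}.
\end{equation}
For almost every $X$, the kernel of $a$ belongs to $\fH$ as a function of $\xi$. The lower bound in \eqref{eq:convex} therefore gives $\cP(a)\ge E\|a\|_{\fS_2}^2$. Taking $a=\alpha$ and using $\alpha\alpha^*\le\gamma$ and $E<0\le T$ proves $(i)$.

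For $(ii)$, let $g$ be an $L^2$-normalized Gaussian and put $a_L(x,y)=L^{-3/2}g(X/L)f(\xi)$. The upper bound in \eqref{eq:convex} gives the estimates on $\cP(a_L)$ and $\|K^{1/2}a_L\|_{\fS_2}$. Integrating $|a_L|^2$ over $|X|<L/2$ and $|\xi|<L$ gives the estimate on the density.

It remains to bound the operator norm. In Fourier space the eigenvalue equation is
\[
(T(k)-E)\hat f(k)=\frac\kappa{4\pi^2}\big(|\cdot|^{-2}*\hat f\big)(k),\qquad\text{and}\quad T(k)-E\ge c(1+|k|).
\]
The right side lies in $L^6$ by the Hardy--Littlewood--Sobolev inequality, so $\hat f\in L^2\cap L^6$. As $|\cdot|^{-2}\in L^2+L^{6/5}$, the right side is in fact bounded. Thus $|\hat f(k)|\le C(1+|k|)^{-1}$. Since $K(k+p/2)^{1/2}\le C(1+|k|)(1+|p|)$, the kernel of $K^{1/2}a_L$ in momentum space is dominated by the convolution kernel $C(1+|p|)L^{3/2}|\hat g(Lp)|$. The $L^1$ norm of this function is at most $CL^{-3/2}$.
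\end{proof}

\subsection{The trial state}
The operator norm of $a_L$ is small, so the Pauli principle hardly obstructs adding $a_L$ to a given state.

\begin{prop}\label{prop:add}
There are $c_0,C_0>0$ and $L_0\ge1$ such that the following holds for $L\ge L_0$ and $0\le\theta\le L^{-3/2}$. If $\omega\in\cK_\mu$, $\cE(\omega)\le1$ and $0<s\le\lambda-\mu$, then
\begin{equation}\label{eq:add}
I(\mu+s)\le\cE(\omega)+Es-\frac{c_0s}L\Big(s+\int_{B_L}\rho_\gamma-C_0L^{-1/2}\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: construction.} Let $a=\sqrt s\,e^{i\varphi}a_L$ and $\eps=\sqrt sL^{-3/2}$. For large $L_0$ we have $\|a\|\le1$, and we set $u=(1-aa^*)^{1/2}$. Since $u$ does not depend on $\varphi$, we can choose $\varphi$ so that $\operatorname{Re}\Tr(u\alpha a^*)=0$. From $\bar a=-a^*$ we get $\bar u=(1-a^*a)^{1/2}$ and $ua=a\bar u$. Hence
\[
U_\pm=\begin{pmatrix}u&\pm a\\ \pm\bar a&\bar u\end{pmatrix}
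\]
are unitary. Multiplying out gives $U_\pm\Gamma_\omega U_\pm^*=\Gamma_{\omega_\pm}$, where
\[
\omega_\pm=(\gamma+aa^*+\gamma_2,\ \alpha+\alpha_2)\pm(\gamma_1,\ a+\alpha_1)
\]
and
\begin{align*}
\gamma_1&=u\alpha a^*+a\alpha^*u,&\alpha_1&=-a(1-\bar u)-u\gamma a-a\bar\gamma\bar u,\\
\gamma_2&=u\gamma u-\gamma-a\bar\gamma a^*,&\alpha_2&=u\alpha\bar u-\alpha-a\alpha^*a .
\end{align*}
Here the $\gamma_i$ are self-adjoint and the $\alpha_i$ are antisymmetric. By Lemma~\ref{lem:pair} and the identity $1-u=aa^*(1+u)^{-1}$,
\[
\|K^{1/2}a\|_{\fS_2}\le C\sqrt s,\qquad\|K^{1/2}a\|\le C\eps,\qquad\|K^{1/2}(1-u)\|=\|K^{1/2}(1-\bar u)\|\le C\eps^2 .
\]
In particular $\|K^{1/2}uK^{-1/2}\|\le C$. Since $\|\omega\|_\cX\le C$, estimating term by term gives
\begin{equation}\label{eq:errors}
\|K^{1/2}\gamma_1\|_{\fS_2}+\|K^{1/2}\alpha_1\|_{\fS_2}\le C\eps,\qquad\|(\gamma_2,\alpha_2)\|_\cX\le C\eps^2 .
\end{equation}
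Each term of $K^{1/2}\gamma_1K^{1/2}$ is a product of two Hilbert--Schmidt operators, so $\omega_\pm\in\cX$. Finally, $\Tr\gamma_1=0$ by the choice of $\varphi$, and $\Tr\gamma_2\le0$. Thus $\omega_\pm$ are states of mass at most $\mu+s$.

\emph{Step 2: energy.} In the average of $\cE(\omega_+)$ and $\cE(\omega_-)$ the terms that are odd in the sign cancel. As $I$ is non-increasing,
\[
I(\mu+s)\le\cE(\gamma+aa^*+\gamma_2,\alpha+\alpha_2)-\frac\kappa2\Big(D_\theta(\rho_{\gamma_1},\rho_{\gamma_1})-\Ex_\theta(\gamma_1)+\Ex_\theta(a+\alpha_1)\Big).
\]
We drop $D_\theta(\rho_{\gamma_1},\rho_{\gamma_1})\ge0$ and apply \eqref{eq:HK}, \eqref{eq:errors} and the Lipschitz continuity of $\cE$. Since $\eps\le\sqrt s$, this gives
\[
I(\mu+s)\le\cE(\gamma+aa^*,\alpha)-\frac\kappa2\Ex_\theta(a)+C\eps\sqrt s .
\]
We have $\|K^{1/2}aa^*\|_{\fS_2}\le C\eps\sqrt s$, so $\Ex_\theta(\gamma+aa^*)\le\Ex_\theta(\gamma)+C\eps\sqrt s$. We also have $\Ex_\theta(a)\ge\Ex_0(a)-\theta s$. Therefore
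\[
I(\mu+s)\le\cE(\omega)+s\cP(a_L)-\frac\kappa2D_\theta(2\rho_\gamma+\rho_{aa^*},\rho_{aa^*})+CsL^{-3/2}.
\]
Since $\theta L\le1$, we have $W_\theta(x-y)\ge c/L$ for $x,y\in B_L$. Lemma~\ref{lem:pair}$(ii)$ now yields \eqref{eq:add}.
\end{proof}

\begin{cor}[No vanishing]\label{cor:nonvan}
For every $\sigma\in(0,\lambda]$ there is $\nu=\nu(\sigma)\in(0,1)$ with the following property. If $\theta\le\nu$, $\sigma\le\mu\le\lambda$ and $\omega\in\cK_\mu$ satisfies $\cE(\omega)\le I(\mu)+\nu$, then after a translation
\[
\int_{B_{1/\nu}}\rho_\gamma\ge\nu .
\]
\end{cor}

\begin{proof}
Fix $L\ge L_0$ with $C_0L^{-1/2}\le\sigma/2$, and let $\theta\le L^{-3/2}$. Apply Proposition~\ref{prop:add} to the zero state, with added mass $\mu$. This gives $I(\mu)\le E\mu-2d$, where $d=\min\{1,c_0\sigma^2/(4L)\}$. Suppose that $\cE(\omega)\le I(\mu)+d$. By Lemma~\ref{lem:pair}$(i)$, for every $r\ge1$,
\[
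\frac{2d}\kappa\le D_0(\rho_\gamma,\rho_\gamma)\le\frac Cr+\lambda r\sup_{z\in\R^3}\int_{B_r(z)}\rho_\gamma .
\]
For the second inequality we split the integral at $|x-y|=1/r$ and $|x-y|=r$, and used \eqref{eq:short} on the innermost region. Fix $r$ with $C/r\le d/\kappa$. Then any positive $\nu<\min\{d,L^{-3/2},1/r,d/(\kappa\lambda r)\}$ has the required property.
\end{proof}

\section{Existence of HFB minimizers: Proof of Theorem \ref{thm:main}}\label{sec:existence}

\subsection{The binding inequality}
By symmetry it suffices to prove \eqref{eq:binding} for $0<s\le\lambda/2$. The two cases below impose finitely many positive upper bounds on $\theta$, none of which depends on $s$. We let $\theta_c$ be the smallest of them.

\medskip
\emph{Case 1: small $s$.} By \eqref{eq:coercive}, states in $\cK_s$ with energy at most $s$ satisfy $\Tr(K\gamma)\le Cs$. Since $I(s)\le0$, Lemma~\ref{lem:pair}$(i)$ and \eqref{eq:D} give
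\[
I(s)\ge Es-Cs^2 .
\]
Let $\nu=\nu(\lambda/2)$. Fix $L\ge\max\{L_0,1/\nu\}$ with $C_0L^{-1/2}\le\nu/2$, and assume $\theta\le\min\{\nu,L^{-3/2}\}$. Apply Proposition~\ref{prop:add} along a minimizing sequence for $I(\lambda-s)$, translated as in Corollary~\ref{cor:nonvan}. We obtain
\[
I(\lambda)\le I(\lambda-s)+Es-\frac{c_0\nu}{2L}\,s\le I(\lambda-s)+I(s)+Cs^2-\frac{c_0\nu}{2L}\,s .
\]
This proves \eqref{eq:binding} for $s\le s_0$, with some $s_0\in(0,\lambda/2]$ independent of $\theta$.

\medskip
\emph{Case 2: $s_0\le s\le\lambda/2$.} Now let $\nu=\nu(s_0)$ and $r=1/\nu$, and assume $\theta\le\nu$. Put $\mu_1=s$ and $\mu_2=\lambda-s$. Take $\omega_i\in\cK_{\mu_i}$ with $\cE(\omega_i)\le I(\mu_i)+\nu$, translated as in Corollary~\ref{cor:nonvan}. For $R\ge r$ the inner masses $n_i=\int\chi_R^2\rho_{\gamma_i}$ are at least $\nu$, and $\eta_R\omega_i\eta_R$ has mass $\mu_i-n_i$. By Lemma~\ref{lem:glue},
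\begin{equation}\label{eq:case2}
\begin{split}
I(\lambda)&\le I(n_1+n_2)+I(\mu_1-n_1)+I(\mu_2-n_2)\\
&\le\cE(\omega_1)+\cE(\omega_2)+\delta_{\omega_1}(R)+\delta_{\omega_2}(R)-\kappa\nu^2\,\frac{e^{-4\theta(R+1)}}{4(R+1)} .
\end{split}
\end{equation}
By Lemmas~\ref{lem:basic} and~\ref{lem:cut}, $\int_0^\infty(|\delta_{\omega_1}|+|\delta_{\omega_2}|)\,dR\le C_1$, where $C_1$ is independent of $s$, $\theta$ and the $\omega_i$. Define $R_1>r$ by
\[
\int_r^{R_1}\frac{\kappa\nu^2}{8(R+1)}\,dR=C_1+1,
\]
and assume that $e^{-4\theta(R_1+1)}\ge1/2$. Averaging \eqref{eq:case2} over $R\in[r,R_1]$ and taking the infimum over the $\omega_i$, we find
\[
I(\lambda)\le I(s)+I(\lambda-s)-\frac1{R_1-r}.
\]
Together with Case 1, this proves \eqref{eq:binding} for a suitable $c_*>0$.

\subsection{Compactness of minimizing sequences}
Let $\theta\le\theta_c$, $\nu=\nu(\lambda/2)$ and $r=1/\nu$. Suppose that $\omega\in\cK_\lambda$ satisfies $\int_{B_r}\rho_\gamma\ge\nu$. For $R\ge r$, use \eqref{eq:binding} with $s=\int\eta_R^2\rho_\gamma\le\lambda-\nu$ to get
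\begin{equation}\label{eq:tail}
c_*\nu\int\eta_R^2\rho_\gamma\le I(s)+I(\lambda-s)-I(\lambda)\le\cE(\omega)-I(\lambda)+\delta_\omega(R).
\end{equation}
Let $\omega_n=(\gamma_n,\alpha_n)$ be a minimizing sequence, translated for large $n$ as in Corollary~\ref{cor:nonvan}. It is bounded in $\cX$. The left side of \eqref{eq:tail} is non-increasing in $R$, so averaging over $[r,R]$ and using Lemma~\ref{lem:cut} gives
\[
\limsup_{n\to\infty}\int_{|x|>R+1}\rho_{\gamma_n}\le\frac C{R-r}.
\]
Thus the densities $\rho_{\gamma_n}$ are tight.

Write $\gamma_n=\alpha_n\alpha_n^*+\beta_n^2$ with $\beta_n\ge0$. Then
\[
\|K^{1/2}\alpha_n\|_{\fS_2}^2+\|K^{1/2}\beta_n\|_{\fS_2}^2=\Tr(K\gamma_n),\qquad
\int\big(|\alpha_n|^2+|\beta_n|^2\big)(x,y)\,dy=\rho_{\gamma_n}(x).
\]
Since $\alpha_n^T=-\alpha_n$ and $\beta_n^*=\beta_n$, the same identities hold with the roles of $x$ and $y$ exchanged. The kernels are therefore bounded in $H^{1/2}(\R^6)$ and tight in $L^2(\R^6)$. By Rellich's theorem, every subsequence has a further subsequence along which $(\alpha_n,\beta_n)\to(\alpha,\beta)$ weakly in $H^{1/2}$ and strongly in $L^2$. Then $\gamma_n\to\gamma:=\alpha\alpha^*+\beta^2$ in $\fS_1$, and so $\omega=(\gamma,\alpha)\in\cK_\lambda$.

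The direct and exchange terms converge. Indeed, $\rho_{\gamma_n}(x)\rho_{\gamma_n}(y)$ and $|\gamma_n(x,y)|^2$ converge in $L^1(\R^6)$, and the region $|x-y|<\ell$ contributes $O(\ell)$ uniformly in $n$ by \eqref{eq:short}. The rest of $\cE(\omega_n)$ equals $Q(\alpha_n,\beta_n)-m\lambda$, where
\[
Q(\alpha,\beta)=\|K^{1/2}\alpha\|_{\fS_2}^2+\|K^{1/2}\beta\|_{\fS_2}^2-\frac\kappa2\Ex_\theta(\alpha).
\]
By \eqref{eq:HK} and $\kappa<4/\pi$, the form $Q$ is the square of a Hilbert norm, and it is comparable to $\|K^{1/2}\alpha\|_{\fS_2}^2+\|K^{1/2}\beta\|_{\fS_2}^2$. From $\lim\cE(\omega_n)=I(\lambda)\le\cE(\omega)$ we get $\lim Q(\alpha_n,\beta_n)\le Q(\alpha,\beta)$. The weak convergence is therefore strong: $K^{1/2}\alpha_n\to K^{1/2}\alpha$ and $K^{1/2}\beta_n\to K^{1/2}\beta$ in $\fS_2$. Hence $\omega_n\to\omega$ in $\cX$, and $\omega$ is a minimizer. This proves Theorem~\ref{thm:main}.\qed

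\section{Decay of HFB minimizers: Proof of Theorem \ref{thm:decay}}\label{sec:decay}

Let $\omega$ be a minimizer. The conclusion is invariant under translations, so we may assume that \eqref{eq:tail} holds. For $R\in\R$ put $F(R)=\Tr(K\eta_R\gamma\eta_R)$. This function is bounded.

Since $I$ is non-increasing, $\cE(\chi_R\omega\chi_R)\ge I(\lambda)=\cE(\omega)$. Hence, by \eqref{eq:coercive},
\[
\delta_\omega(R)\ge\cE(\eta_R\omega\eta_R)\ge cF(R)-m\int\eta_R^2\rho_\gamma .
\]
Combined with \eqref{eq:tail}, this gives $F(R)\le C\delta_\omega(R)$ for $R\ge r$. In particular, $F$ is integrable at $+\infty$.

Let $t\ge r$ and $R\ge t+1$. The first integrand in \eqref{eq:cut} vanishes unless $\max\{|x|,|y|\}>t+1$, and then $\eta_{t-|x-y|}(x)=1$. The second vanishes unless $\eta_t(x)=1$. Integrating over these $R$ with \eqref{eq:Rint}, and using \eqref{eq:P} with $\zeta=\eta_t$, we find
\begin{equation}\label{eq:F}
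\int_{t+1}^\infty F(R)\,dR\le CF(t)+C\int|z|^2j(z)F(t-|z|)\,dz,\qquad t\ge r .
\end{equation}
For $t<r$ the left side is at most $C(1+r-t)$.

Let $0<\tau\le m/4$ and $N>0$. Put $w(t)=e^{\tau\min\{t,N\}}$ and $A=\int_\R wF<\infty$. The weight satisfies $w(t+t')\le e^{\tau|t'|}w(t)$, and hence $\int_{-\infty}^{R-1}w\ge\tau^{-1}e^{-\tau}w(R)$. Multiplying \eqref{eq:F} and the bound for $t<r$ by $w(t)$ and integrating over $t$ gives
\[
\tau^{-1}e^{-\tau}A\le C_2A+C_\tau ,
\]
where $C_2$ is independent of $\tau$, $N$ and $\theta$, and $C_\tau$ is independent of $N$. Fix $\tau$ with $\tau^{-1}e^{-\tau}\ge C_2+1$ and let $N\to\infty$. Then $\int_\R e^{\tau R}F(R)\,dR<\infty$.

Finally, let $0<b<b_0:=\tau/2$. We have $\int_\R e^{bR}\eta_R(x)\,dR=c_be^{b|x|}$ with $c_b=\int_0^\infty e^{-bt}\sin\phi(t)\,dt>0$. By Minkowski's inequality,
\[
c_b\,\big\|K^{1/2}e^{b|x|}\gamma^{1/2}\big\|_{\fS_2}\le\int_\R e^{bR}F(R)^{1/2}\,dR .
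\]
The integral over $R<0$ is finite because $F$ is bounded, and the integral over $R>0$ is finite by the Cauchy--Schwarz inequality. This proves Theorem~\ref{thm:decay}.\qed

\end{document}
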